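\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\V}{{\bf V}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bB}{{\mathbb B}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\zero}{{\bf 0}}
\newcommand{\rest}{\restriction}
\newcommand{\irr}{{\rm irr}}
\newcommand{\inc}{{\rm inc}}
\newcommand{\sd}{\mathbin{\triangle}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the product theorem for irredundance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ros{\l}anowski and Shelah proved that
$\irr(\bB_0\times\bB_1)=\max\{\irr(\bB_0),\irr(\bB_1)\}$ for infinite Boolean
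algebras. We obtain this by applying one elementary lemma twice: if the domain
of a homomorphism includes an irredundant set of infinite size $\lambda$, then
so does its kernel or its range. As an application, a short forcing argument
gives a superatomic algebra $\bB$ with
$\irr(\bB)<\inc(\bB)=s(\bB\circledast\bB)$, recovering two of their consistency
results.
\end{abstract}

\maketitle

\section{Introduction}
Monk \cite[Problem 24]{M} asked whether the irredundance of a product of two
Boolean algebras is the larger of the irredundances of the factors. The
positive answer is the leading result of Ros{\l}anowski and Shelah
\cite{RoSh}, and the purpose of this note is to give it a simpler proof. We
know of no earlier proof essentially different from theirs. Background on the
invariants can be found in \cite{M}.
\medskip

\noindent{\bf Content of the paper:}\qquad Section 2 proves the product theorem
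from the definitions, together with its sharper form for $\irr^+$. The same
argument gives a formula for an arbitrary ideal in place of a direct factor.
Section 3 is an application and is not needed for the main proof. There the
product theorem is used to shorten the consistency proofs, from \cite{RoSh}, of
$\irr(\bB)<s(\bB\circledast\bB)$ and of $\irr(\bB)<\inc(\bB)$ for a superatomic
$\bB$. The remaining results of \cite{RoSh} are not treated here.
\medskip

\noindent{\bf Notation:}\qquad We write $\langle Y\rangle$ for the subalgebra
generated by $Y$, $\sd$ for symmetric difference and $\circledast$ for the free
product. A function with constant value $0$ is denoted by $\zero$. In forcing,
$p\leq q$ means that $q$ is the stronger condition.
\medskip

\noindent{\bf The invariants:}\qquad We use indexed families, so that
homomorphisms can be applied without regard to repetitions.

\begin{definition}
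A sequence $(a_i:i\in I)$ in a Boolean algebra $\bB$ is {\em irredundant} if
$a_i\notin\langle\{a_j:j\neq i\}\rangle$ for all $i\in I$. Such a sequence is
one-to-one, and its range is called an {\em irredundant set}. The supremum of
the sizes of irredundant subsets of $\bB$ is $\irr(\bB)$, and $\irr^+(\bB)$ is
the least cardinal which is not such a size.
\end{definition}

Irredundance of a sequence does not depend on the subalgebra in which it is
computed, and it holds as soon as it holds for all finite subsequences. A
homomorphism $h$ satisfies $h[\langle Y\rangle]=\langle h[Y]\rangle$, so if
$(h(a_i):i\in I)$ is irredundant, then so is $(a_i:i\in I)$. Every infinite
algebra has an infinite irredundant set, for instance any infinite family of
pairwise disjoint non-zero elements.

Two more invariants occur in Section 3. The {\em spread} $s(\bB)$ is the
supremum of the sizes of ideal-independent sets, that is, sets in which no
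member is below a finite join of the others. The supremum of the sizes of sets
of pairwise incomparable elements is $\inc(\bB)$.

\section{Irredundance of products}
The proof in \cite{RoSh} assigns a pair of two-valued homomorphisms to each
member of an irredundant sequence, and distinguishes four cases according to
the factors on which they live. In the mixed cases it introduces two auxiliary
algebras, given by generators and relations, and proves two claims about them,
the second by transfinite recursion. We avoid the two-valued homomorphisms and
the auxiliary algebras by working with a single projection and its kernel.

Two ideas in the next lemma have earlier sources. Pairwise disjoint finite sets
of indices, each carrying a relation, appear in the second claim of the proof
in \cite{RoSh}. Moving a generator into a kernel by correcting it with a word
in the other generators is the device of Whiston's lemma for groups
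(\cite{W}; see also \cite[Lemma 1]{N}). For a finite family one can begin with
a minimal subfamily generating the quotient. An infinite family need not have
such a subfamily, and a maximal disjoint family serves as a substitute.

\begin{lemma}
\label{kernel}
Let $h:\bA\longrightarrow\bB$ be a homomorphism of Boolean algebras and let
$\lambda$ be an infinite cardinal. If $\bA$ has an irredundant subset of size
$\lambda$, then either $h[\bA]$ has one, or $\bA$ has one which is included in
$\ker h$.
\end{lemma}

\begin{proof}
Let $(x_\alpha:\alpha<\lambda)$ be irredundant in $\bA$, and for
$w\subseteq\lambda$ put $\bA_w=\langle\{x_\alpha:\alpha\in w\}\rangle$. Call a
finite set $u\subseteq\lambda$ {\em bad} if $(h(x_\alpha):\alpha\in u)$ is not
irredundant. Bad sets are non-empty. Let $U$ be a maximal family of pairwise
disjoint bad sets.

If $|U|<\lambda$, then $w=\lambda\setminus\bigcup U$ has size $\lambda$. By
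maximality it includes no bad set, so $(h(x_\alpha):\alpha\in w)$ is
irredundant.

Suppose that $|U|=\lambda$. For each $u\in U$, badness provides $\alpha_u\in u$
and $t_u\in\bA_{u\setminus\{\alpha_u\}}$ with $h(t_u)=h(x_{\alpha_u})$. Put
\[d_u=x_{\alpha_u}\sd t_u\in\bA_u\cap\ker h.\]
The subalgebra $\bA_{\lambda\setminus\{\alpha_u\}}$ contains $d_v$ for all
$v\in U\setminus\{u\}$, because $\alpha_u\notin v$. It does not contain $d_u$,
because it contains $t_u$ and does not contain $d_u\sd t_u=x_{\alpha_u}$. Thus
$(d_u:u\in U)$ is irredundant.
\end{proof}

\begin{theorem}[Ros{\l}anowski and Shelah]
\label{product}
Let $\bB_0,\bB_1$ be Boolean algebras, not both finite. Then
\[\irr(\bB_0\times\bB_1)=\max\{\irr(\bB_0),\irr(\bB_1)\},\]
and the same equality holds for $\irr^+$.
\end{theorem}

\begin{proof}
Irredundant sequences lift along the projections, which gives $\geq$. Since one
of the factors has an infinite irredundant set, it remains to show that if
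$\bB_0\times\bB_1$ has an irredundant set of infinite size $\lambda$ and
$\bB_0$ has none, then $\bB_1$ has one.

Apply Lemma \ref{kernel} to the projection
$\bB_0\times\bB_1\longrightarrow\bB_0$. It gives an irredundant set of size
$\lambda$ in the kernel $\{0\}\times\bB_1$, and hence in the subalgebra
$\{0,1\}\times\bB_1$. Now apply the lemma to the projection
$\{0,1\}\times\bB_1\longrightarrow\bB_1$. This time the kernel is finite, so
$\bB_1$ has an irredundant set of size $\lambda$.
\end{proof}

Applying the lemma to a quotient map gives the following. The inequality
$\geq$ holds because $\irr$ does not increase on passing to a subalgebra or a
quotient.

\begin{conclusion}
If $I$ is an ideal of an infinite Boolean algebra $\bB$, then
\[\irr(\bB)=\max\{\irr(\bB/I),\irr(\langle I\rangle)\}.\qquad\qed\]
\end{conclusion}

\begin{remark}
The exclusion of two finite factors is tacit in \cite{RoSh}, where $\lambda$
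always denotes an infinite cardinal. It is necessary, since
$\irr(\{0,1\})=0$ while $\irr(\{0,1\}\times\{0,1\})=1$.
\end{remark}

\section{Forcing for spread and incomparability}
In \cite{RoSh} the inequalities $\irr(\bB)<s(\bB\circledast\bB)$ and
$\irr(\bB)<\inc(\bB)$ are obtained from two different forcing notions, by
amalgamating six and seven conditions respectively. With Theorem \ref{product}
we can take $\bB$ to be a product and bound the irredundance of one factor at a
time. One forcing notion and three conditions then suffice.

The forcing below is a pared-down relative of those in \cite{RoSh}, whose
superatomic versions go back to Baumgartner and Shelah \cite{BaSh}. Making two
objects well behaved separately, but with an obstruction on the diagonal of
their product, is a familiar device; compare Galvin \cite{G}.

\begin{definition}
\label{forcing}
{\bf A condition} $p\in\bQ$ consists of a finite set $u^p\subseteq\omega_1$ and
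functions $f^p_{\ell,\alpha}:u^p\longrightarrow 2$ (for $\ell<2$,
$\alpha\in u^p$) such that for all $\alpha,\beta\in u^p$:
\begin{enumerate}
\item[(a)] $f^p_{\ell,\alpha}(\alpha)=1$, and $f^p_{\ell,\alpha}(\beta)=0$ if
$\beta<\alpha$;
\item[(b)] if $\beta\neq\alpha$, then $f^p_{0,\alpha}(\beta)=0$ or
$f^p_{1,\alpha}(\beta)=0$.
\end{enumerate}
Put $F^p_\ell=\{f^p_{\ell,\alpha}:\alpha\in u^p\}\cup\{\zero\}$.
{\bf The order:} $p\leq q$ means that $u^p\subseteq u^q$ and, for both $\ell$,
we have $f^p_{\ell,\alpha}\subseteq f^q_{\ell,\alpha}$ for all $\alpha\in u^p$
and $f\rest u^p\in F^p_\ell$ for all $f\in F^q_\ell$.
\end{definition}

Any $\gamma\in\omega_1\setminus u^p$ can be added to $u^p$: give the old
functions the value $0$ at $\gamma$, and let both new functions be the
characteristic function of $\{\gamma\}$. So a generic filter $G$ yields, by
taking unions, functions $f_{\ell,\alpha}:\omega_1\longrightarrow 2$ satisfying
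(a) and (b). By the definition of the order,
\begin{equation}
\label{trace}
f_{\ell,\alpha}\rest u^q\in F^q_\ell\qquad
\mbox{for all $q\in G$, $\ell<2$ and $\alpha<\omega_1$.}
\end{equation}
Let $x_{\ell,\beta}=\{\alpha<\omega_1:f_{\ell,\alpha}(\beta)=1\}$, and let
$\bB_\ell$ be the field of subsets of $\omega_1$ generated by
$\{x_{\ell,\beta}:\beta<\omega_1\}$. Clauses (a) and (b) say that
\begin{equation}
\label{diag}
\max x_{\ell,\beta}=\beta\qquad\mbox{and}\qquad
x_{0,\beta}\cap x_{1,\beta}=\{\beta\}.
\end{equation}

\begin{proposition}
\label{factors}
The forcing $\bQ$ is ccc, and it forces $\irr(\bB_0)=\irr(\bB_1)=\omega$.
\end{proposition}

\begin{proof}
Fix $\ell<2$. By the $\Delta$--system lemma and counting, any
$\omega_1$--sequence of conditions has three terms $p_0,p_1,p_2$ with the
following properties. First, $u^{p_i}=r\cup w_i$, where $r<w_0<w_1<w_2$
elementwise and the $w_i$ have equal size. Second, the increasing bijection
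$H_i:u^{p_0}\longrightarrow u^{p_i}$ carries $p_0$ to $p_i$.

Put $u^q=r\cup w_0\cup w_1\cup w_2$. If $g_0,g_1,g_2:u^{p_0}\longrightarrow 2$
agree on $r$, let $[g_0,g_1,g_2]$ be the function on $u^q$ with value
$g_i(\beta)$ at $H_i(\beta)$. For $m<2$, $\alpha\in u^{p_0}$ and
$g=f^{p_0}_{m,\alpha}$ define
\[f^q_{m,\alpha}=\begin{cases}
[g,g,g]&\mbox{if $\alpha\in r$ or $m=\ell$,}\\
[g,\zero,\zero]&\mbox{otherwise,}
\end{cases}\]
and, if $\alpha\in w_0$,
\[f^q_{m,H_1(\alpha)}=[\zero,g,\zero],\qquad
f^q_{m,H_2(\alpha)}=[\zero,\zero,g].\]
This makes sense because $g$ vanishes on $r$ when $\alpha\in w_0$. Clause (a)
follows from $r<w_0<w_1<w_2$. Clause (b) is inherited when $\alpha,\beta$ lie
in one $u^{p_i}$, and otherwise $f^q_{1-\ell,\alpha}(\beta)=0$. Each
$f^q_{m,\alpha}\rest u^{p_i}$ belongs to $F^{p_i}_m$, and it equals
$f^{p_i}_{m,\alpha}$ when $\alpha\in u^{p_i}$. So $q$ is a condition above
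$p_0,p_1,p_2$, and $\bQ$ is ccc.

Now suppose that $p$ forces $(\dot a_\xi:\xi<\omega_1)$ to be irredundant in
$\bB_\ell$. For each $\xi$ choose a condition $p'_\xi\geq p$ and a Boolean term
$\tau_\xi$ such that $p'_\xi$ forces
$\dot a_\xi=\tau_\xi(x_{\ell,\beta}:\beta\in u^{p'_\xi})$, with the arguments
listed in increasing order of $\beta$. We may assume that all $\tau_\xi$ are
the same term $\tau$. Complementing all $\dot a_\xi$ if necessary, we may also
assume that $\tau(\zero)=0$. Take $p_i=p'_{\xi_i}$ ($i<3$) and $q$ as above.

Every member $[g_0,g_1,g_2]$ of $F^q_\ell$ has one of the forms $[g,g,g]$,
$[\zero,g,\zero]$, $[\zero,\zero,g]$, and so it satisfies
$\tau(g_0)=\tau(g_1)\wedge\tau(g_2)$. If $q\in G$ and $\alpha<\omega_1$, then by
\eqref{trace} the function $f_{\ell,\alpha}\rest u^q$ is such a member, and
$\alpha\in a_{\xi_i}$ exactly when $\tau(g_i)=1$. Hence $q$ forces
$\dot a_{\xi_0}=\dot a_{\xi_1}\cap\dot a_{\xi_2}$, a contradiction. Finally,
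$\bB_\ell$ is infinite by \eqref{diag}.
\end{proof}

\begin{theorem}
\label{application}
In $\V^{\bQ}$ the algebra $\bB=\bB_0\times\bB_1$ is superatomic, and
\[\irr(\bB)=\omega,\qquad \inc(\bB)=s(\bB\circledast\bB)=\omega_1.\]
\end{theorem}

\begin{proof}
Proposition \ref{factors} and Theorem \ref{product} give $\irr(\bB)=\omega$.

The algebras $\bB$ and $\bB\circledast\bB$ have size $\omega_1$. By the first
part of \eqref{diag}, the elements $(x_{0,\beta},-x_{1,\beta})$ for
$\beta<\omega_1$ are pairwise incomparable, so $\inc(\bB)=\omega_1$. Let
$y_\beta\in\bB\circledast\bB$ be the meet of $(x_{0,\beta},0)$ from the first
copy of $\bB$ and $(0,x_{1,\beta})$ from the second. For $\alpha<\omega_1$,
evaluation at $\alpha$ in $\bB_0$ on the first copy, and in $\bB_1$ on the
second, defines a homomorphism $\bB\circledast\bB\longrightarrow\{0,1\}$. By
the second part of \eqref{diag}, it maps $y_\beta$ to $1$ exactly when
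$\beta=\alpha$. Thus the $y_\beta$ are ideal-independent, and
$s(\bB\circledast\bB)=\omega_1$.

For superatomicity it is enough to show that the Stone space of each $\bB_\ell$
is scattered. Identify a point of this space with the function
$g:\omega_1\longrightarrow 2$ listing its values on the generators. On any
finite set, $g$ agrees with some $f_{\ell,\alpha}$. So
$g\rest u^q\in F^q_\ell$ for all $q\in G$, by \eqref{trace}. Suppose that
$g\neq\zero$, and let $\gamma$ be least with $g(\gamma)=1$. By (a), we have
$g\rest u^q=f^q_{\ell,\gamma}$ whenever $q\in G$ and $\gamma\in u^q$, and
therefore $g=f_{\ell,\gamma}$. Given a set of points containing a non-zero
function, take its member $f_{\ell,\gamma}$ with the least $\gamma$. By (a),
the clopen set corresponding to $x_{\ell,\gamma}$ isolates this point in the
given set.
\end{proof}

\begin{remark}
Theorem \ref{application} gives both consistency statements as announced in the
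abstract of \cite{RoSh}. The constructions there also bound the number of
variables needed to witness redundancy, and work with any
$\kappa=\kappa^{<\kappa}$ in place of $\omega$. These refinements are not
claimed here.
\end{remark}

\end{document}
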